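\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Hf}{H_{\mathrm f}}
\newcommand{\hp}{h_{\mathrm p}}
\newcommand{\He}{H_{\mathrm{eff}}}
\newcommand{\od}{\omega_{\mathrm d}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\sU}{\mathsf{U}}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A short derivation of the Darwin dynamics\\ in the massless Nelson model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tenuta and Teufel showed that heavy quantum particles coupled to a massless
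scalar field move, to second order in their velocity $\e$, according to the
Darwin Hamiltonian. We give a short proof of their theorem. It consists of one
algebraic identity, in which an explicit differential operator intertwines the
full and the effective Hamiltonian, and of Duhamel's formula with one
iteration. No superadiabatic projector or unitary has to be constructed. The
error is of order $\e^2\log(1/\e)(1+|t|)^2$ for every fixed number of real
photons, so that the additional error $\e^{3/2}|t|$ of the original theorem
disappears. We also correct the mass coefficient and the behaviour of the bound
at $t=0$. The same identity gives the leading part of the radiated wave function.
\end{abstract}

\section{Introduction}

Slow charges hardly notice that their interaction is carried by a field. At
leading order in $v/c$ they feel instantaneous pair potentials. At second order
their masses are shifted and the velocity dependent Darwin interaction appears.
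Only at third order is energy lost to radiation. For classical extended charges
the expansion through the Darwin term was justified by Kunze and Spohn
\cite{KS}. Its quantum counterpart, for the massless Nelson model \cite{Ne}, is
the main theorem of Tenuta and Teufel \cite{TT}. Our purpose is to give a
simpler proof of that theorem.

We first recall the model. There are $N$ particles of mass $\e^{-2}$, with
charges $e_j$ and positions $x=(x_1,\dots,x_N)\in\R^d$, $d=3N$. The Hilbert
space is $L^2(\R^d;\cF)$, where $\cF$ is the bosonic Fock space over
$L^2(\R^3)$. Its quanta are called photons, $\Omega$ is the vacuum, and $Q_M$,
$Q_{\le M}$ project onto exactly and at most $M$ photons. With
$p=-i\e\nabla_x$, $\Hf=\dG(|k|)$ and the Segal field $\Phi$, the Hamiltonian is
\[
H=\tfrac12p^2+\Hf+\Phi(|k|v),\qquad
v(x,k)=\sum_{j=1}^N e_j\,e^{ik\cdot x_j}\frac{\hat\varphi(k)}{|k|^{3/2}} .
\]
Here $\hat\varphi=(2\pi)^{-3/2}\mathbf 1_{|k|<\Lambda}$, so $H$ has no infrared
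cutoff. The particles have speeds of order $\e$ and are observed at times $t/\e$.

The effective Hamiltonian acts on $L^2(\R^d)$. Put
\[
E(x)=-\tfrac12\big\||k|^{1/2}v\big\|^2,\qquad
\mu_{\alpha\beta}(x)=\langle\partial_\alpha v,|k|^{-1}\partial_\beta v\rangle ,
\qquad \hp=\tfrac12p^2+E,
\]
where $\partial_\alpha=\partial/\partial x_\alpha$, $\alpha=1,\dots,d$, and the
norm and scalar product are those of $L^2(\R^3,dk)$. The function $E$ is the sum
of the smeared Coulomb potentials and self-energies. Then
\[
\He=\hp+\e^2D,\qquad
D=-\tfrac14\sum_{\alpha,\beta}\{\mu_{\alpha\beta},\,p_\alpha p_\beta\},
\]
where braces denote the anticommutator. Let $\kappa=k/|k|$. Separating the terms
that involve only one particle, we obtain the Darwin Hamiltonian
\begin{gather*}
\He=\sum_j\frac{p_j^2}{2m_j}+E-\frac{\e^2}{4}\sum_{l\ne j}\int dk\,
\frac{e_le_j|\hat\varphi|^2}{|k|^2}
\big\{e^{ik\cdot(x_j-x_l)},(\kappa\cdot p_l)(\kappa\cdot p_j)\big\},\\
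\frac1{m_j}=1-\frac{\e^2}{3}\tilde e_j,\qquad
\tilde e_j=e_j^2\int dk\,\frac{|\hat\varphi|^2}{|k|^2}.
\end{gather*}

To describe the cloud of virtual photons we choose $\sigma=\sigma(\e)$ with
\[
0<\sigma\le\e^3,\qquad \lambda:=\sqrt{\log(1/\sigma)},\qquad
\delta:=\e\lambda\to0\quad(\e\to0).
\]
For the choice $\sigma=\e^8$ of \cite{TT} one has $\delta^2=8\e^2\log(1/\e)$.
With $v_\sigma=v\,\mathbf 1_{|k|>\sigma}$, the static cloud is produced by
\[
V(x)=e^{i\Phi(iv_\sigma(x))}.
\]
Fix $M\ge0$ and $\chi\in C_0^\infty(\R)$. We call a family of unitaries $U$ a
\emph{dressing operator} if the projector $P_M=U^*Q_MU$ satisfies
\begin{align}
\|(P_M-VQ_MV^*)\chi(H)\|&\le C\delta,\tag{D1}\\
\|Q_M(V^*-U)P_M\chi(H)\|&\le C\delta^2.\tag{D2}
\end{align}
The simplest example is $U=V^*$. The operator constructed in \cite{TT} is
another (Proposition~\ref{prop:TT}). The range of $P_M$ describes dressed
particles together with $M$ real photons.

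\begin{theorem*}[Effective dynamics; see Theorem~\ref{thm:main}]
Let $U$ be a dressing operator, $\Pi=P_M\chi(H)$, and
$\omega=\Pi\omega_0\Pi^*$ with $\omega_0$ of trace class. Let $\od$ be either
$\tr_\cF(V^*\omega V)$ or $\tr_\cF(U\omega U^*)$. Let $O=\Op(w)$ be the
semiclassical Weyl quantization of $w\in C_{\mathrm b}^\infty(\R^{2d})$. Then,
for small $\e$ and all $t\in\R$,
\begin{equation}\label{main}
\Big|\tr\big(O\,e^{-itH/\e}\omega\,e^{itH/\e}\big)
-\tr\big(O\,e^{-it\He/\e}\od\,e^{it\He/\e}\big)\Big|
\le C\delta^2(1+|t|)^2\|\omega_0\|_1 .
\end{equation}
\end{theorem*}

\begin{remark}
The form $\omega=\Pi\omega_0\Pi^*$ makes quantitative the hypothesis of
\cite{TT} that $\omega$ lives on the range of $\Pi$. The first choice of $\od$
is that of their Theorem~5, and the second that of their introduction. For
$M\ge1$ their bound contains a further term $\e^{3/2}|t|$, which \eqref{main}
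does not need.
\end{remark}

\begin{remark}\label{rem:corr}
Two details of the statement in the preprint \cite{TT} have to be corrected.

(i) The time factor is printed as $|t|+t^2$. This is equivalent to ours for
$|t|\ge t_0>0$, but it would force $\tr_\cF\omega=\od$ at $t=0$, which is false.
Indeed, let $\omega$ be close to the state $V(\psi\otimes\Omega)$ with $\psi$
fixed. Then $\od$ is nearly pure, while $\tr_\cF\omega$ is close to the mixed
state with kernel
$\psi(x)\overline{\psi(y)}\,e^{-\|v_\sigma(x)-v_\sigma(y)\|^2/4}$.

(ii) The mass is printed as $1/m_j=1+\e^2\tilde e_j/2$. The value above is the
$l=j$ part of the Darwin term. Any other coefficient would change the effective
wave function at order $\e t$, which Theorem~\ref{thm:evol} excludes. On bounded
time intervals \eqref{main} holds with the printed mass as well
(Remark~\ref{rem:mass}). So for $0<t_0\le|t|\le t_1$ we also recover the printed
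statement literally.
\end{remark}

The leading order of \eqref{main} was obtained by Teufel \cite{Te} for an
infrared regular coupling. The proof in \cite{TT} adapts space-adiabatic
perturbation theory \cite{PST} to the absence of a spectral gap. It builds a
unitary from superadiabatic projectors, with cutoffs in energy and photon
number, and expands the transformed Hamiltonian in graph norms. The cutoffs are
then removed by pseudodifferential functional calculus, and the remaining
oscillatory integrals are estimated one by one. Tenuta \cite{Ten} carried this
scheme over to the Pauli--Fierz model. Von Keler and Teufel \cite{KT} gave a
more transparent treatment, without the $\e^{3/2}$ term, for sources on
prescribed trajectories. We know of no other proof for dynamical particles. In
the weak coupling limit of Davies \cite{Da}, which is a different scaling,
C\'ardenas and Mitrouskas \cite{CM} derive the Coulomb potential by Duhamel's
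formula and integration by parts.

Our proof rests on three observations.
\begin{itemize}
\item The operator that intertwines the two Hamiltonians need be neither unitary
nor bounded. In Duhamel's formula it acts only on solutions of the effective
equation, which keep their photon number and their regularity. So it needs no
cutoff in either.
\item Apart from $D$, a constant and the radiation term, everything at order
$\e^2$ is a commutator with $\Hf$. This includes the scattering of real photons,
which causes the error $\e^{3/2}|t|$ in \cite{TT}.
\item All remaining first order corrections change the photon number by one.
They therefore enter \eqref{main} only quadratically.
\end{itemize}
We take from \cite{TT} the operator $V$, the parameter $\sigma$ and the first
order generator $T$ below, but none of the estimates. The use of $T$ is a
Schrieffer--Wolff step \cite{SW}. Solving a commutator equation by a time
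integral goes back to Friedrichs \cite{Fr}, and the bound on that integral is an
instance of Kato smoothness \cite{Ka}.

Section~\ref{sec:prelim} fixes the bookkeeping. We define the intertwiner in
Section~\ref{sec:corr} and prove the basic identity in Section~\ref{sec:inter}.
The main theorem follows in Section~\ref{sec:dyn}. Section~\ref{sec:rad}, which
is not needed for it, treats almost invariant subspaces and radiation.

\section{Preliminary estimates}\label{sec:prelim}

Throughout, $\e$ is small, and constants do not depend on $\e$, $\sigma$ or $t$.

\subsection{Field operators}

We use $\Phi(f)=(a(f)+a^*(f))/\sqrt2$ and the standard facts (see for instance
\cite{RS,Ne})
\begin{gather}
[\Phi(f),\Phi(g)]=i\,\mathrm{Im}\langle f,g\rangle,\qquad
i[\Hf,\Phi(f)]=\Phi(i|k|f),\label{ccr}\\
\|\Phi(f)Q_{\le M}\|\le C_M\|f\|,\qquad
\|\Phi(f)(\Hf+1)^{-1/2}\|\le C\big\|(1+|k|^{-1/2})f\big\|.\label{field}
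\end{gather}
The coupling function obeys
\begin{equation}\label{v}
|\partial_x^\nu v(x,k)|\le C_\nu|k|^{|\nu|-3/2}\mathbf 1_{|k|<\Lambda},\qquad
\overline{v(x,k)}=v(x,-k),
\end{equation}
and so does $v_\sigma$. In particular $E$ and $\mu_{\alpha\beta}$ are real and
belong to $C_{\mathrm b}^\infty$. Define
\[
g_\alpha=i\partial_\alpha v_\sigma,\qquad A_\alpha=\Phi(g_\alpha),\qquad
Z_\alpha=\Phi(|k|^{-1}\partial_\alpha v_\sigma).
\]
The scalar products $\langle v_\sigma(x),v_\sigma(y)\rangle$ are real. Hence the
fields $\Phi(iv_\sigma(x))$ and their derivatives commute at all points, and
\begin{equation}\label{dV}
\partial_\alpha V=iVA_\alpha .
\end{equation}
The norms $\|\partial_x^\nu g_\alpha\|$ are bounded uniformly in $x$ and
$\sigma$. Therefore so are all derivatives of $V(x)Q_{\le M}$ and of its adjoint.

\subsection{Regular vectors}

Put $\|\Psi\|_n=\|(1+p^2)^{n/2}\Psi\|$. Let $\cD_M$ consist of the vectors with
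at most $M$ photons, with photon momenta in some bounded set, and with all
$\|\Psi\|_n$ finite. We call the vectors of $\cD=\bigcup_M\cD_M$ \emph{regular}.

For an operator $X$ on $\cD$ we write $X=\cO(r)$ if for all $M,n$ there are
$M',n',C$ such that $X\cD_M\subset\cD_{M'}$ and
\[
\|X\Psi\|_n\le Cr\|\Psi\|_{n'},\qquad\Psi\in\cD_M .
\]
We write $X=\cO_0(r)$ if we only claim this inequality for $n=0$. Thus
$\cO(r)\cO(r')=\cO(rr')$ and $\cO_0(r)\cO(r')=\cO_0(rr')$. An $\cO_0$ estimate
survives multiplication from the left by a uniformly bounded operator.

A \emph{polynomial of size $r$} is a finite sum $X=\sum_\nu F_\nu(x)p^\nu$ with
the following properties. The coefficients change the photon number by a bounded
amount, they act only on photons with $|k|<\Lambda$, and for each $M$ every
$x$-derivative of $F_\nu Q_{\le M}$ is bounded by a constant times $r$. Sizes
multiply under products. Since $[p_\alpha,F]=-i\e\partial_\alpha F$, reordering
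factors $p$ and $F$ costs $\cO(\e r)$, and
\begin{equation}\label{slow}
X=\cO(r),\qquad[\hp,X]=\cO(\e r).
\end{equation}
By \eqref{field} and \eqref{v}, $A_\alpha$ has size $1$ and $Z_\alpha$ has size
$\lambda$.

Finally put
\[
c=\tfrac14\sum_\alpha\|g_\alpha\|^2,\qquad h_0=\hp+\Hf,\qquad
h=\He+\Hf+\e^2c .
\]
The number $c$ does not depend on $x$, because $|g_\alpha(x,k)|$ does not.

\begin{lemma}\label{lem:reg}
The operators $H$ and $\He$ are self-adjoint on the domains of $p^2+\Hf$ and
$p^2$. The groups $e^{-ith/\e}$ and $e^{-ith_0/\e}$ are $\cO(1)$. For every
vector $\Xi$ and all $M,n$,
\begin{equation}\label{reg}
Q_{\le M}V^*\chi(H)\Xi\in\cD_M,\qquad
\|Q_{\le M}V^*\chi(H)\Xi\|_n\le C\|\Xi\| .
\end{equation}
\end{lemma}

\begin{proof}
Let $L$ be $H$, $\He$ or $\hp$. By \eqref{field} and \eqref{v}, $L$ is a
perturbation of $\frac12p^2+\Hf$, respectively $\frac12p^2$, with relative bound
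at most $\frac12$, uniformly in $\e$. So $L$ is self-adjoint, and
$\|(L+b)^{-1}\Psi\|_2\le C\|\Psi\|$ for a large constant $b$.

Let $L_y$ be $L$ with its coefficients evaluated at $x+y$. For the same reason
all $y$-derivatives of $L_y$ are relatively bounded, uniformly. Hence all
$y$-derivatives of $(1+p^2)(L_y+b)^{-1}$ are uniformly bounded. The translate of
$(L+b)^{-1}\Psi$ by $y$ is $(L_y+b)^{-1}\Psi(\cdot+y)$, so the Leibniz rule
gives $\|(L+b)^{-1}\Psi\|_{n+2}\le C\|\Psi\|_n$. Consequently
\[
\|\Psi\|_{2n}\le C\|(L+b)^n\Psi\| .
\]
For $\He$ and $\hp$ the reverse inequality is obvious, and the claim about the
groups follows.

For $L=H$ we get $\|\chi(H)\Xi\|_{2n}\le C\|\Xi\|$. The bound in \eqref{reg}
follows because $Q_{\le M}V^*$ has bounded derivatives. Lastly,
$H_>=\dG(|k|\mathbf 1_{|k|\ge\Lambda})$ commutes with $H$ and $V$, and $H-H_>$
is bounded below. So photon momenta are bounded on the range of $V^*\chi(H)$.
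\end{proof}

\section{The approximate dressing}\label{sec:corr}

\subsection{The static cloud}

Let $K=V^*HV$ and $B=\frac12(A\cdot p+p\cdot A)$.

\begin{lemma}\label{lem:K}
The domain of $K$ contains $\cD$, and
$K=h_0+\e B+\frac12\e^2A^2+\cO(\sigma)$.
\end{lemma}

\begin{proof}
By \eqref{dV}, $V$ maps $\cD$ into the domain of $p^2$, and $V^*pV=p+\e A$. The
Weyl operator $V(x)$ preserves the domain of $\Hf$ and shifts $a(k)$ by
$-v_\sigma(x,k)/\sqrt2$. Completing the square gives
\[
V^*\big(\Hf+\Phi(|k|v)\big)V
=\Hf-\tfrac12\big\||k|^{1/2}v_\sigma\big\|^2+\Phi\big(|k|(v-v_\sigma)\big).
\]
By \eqref{v}, the right side differs from $\Hf+E$ by a polynomial of size
$\sigma$.
\end{proof}

\subsection{The corrector}

By \eqref{slow}, only the commutator with $\Hf$ is not small. We can therefore
remove a term from $K$ if it is such a commutator. For $B$ this is achieved by
\begin{equation}\label{T}
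T=-\tfrac i2(Z\cdot p+p\cdot Z),\qquad[\Hf,T]=-B ,
\end{equation}
where we used \eqref{ccr}. The polynomial $T$ has size $\lambda$. It produces
the Darwin term and the radiation term
\[
R=Z\cdot\nabla E .
\]
Both $T$ and $R$ change the photon number by $\pm1$.

\begin{lemma}\label{lem:T}
With $S=\sum_{\alpha,\beta}(\partial_\beta Z_\alpha)p_\alpha p_\beta$,
\[
[\hp,T]=\e(R-S)+\cO(\e\delta),\qquad\tfrac12[B,T]=D+\cO(\delta).
\]
\end{lemma}

\begin{proof}
The first formula follows from $[E,p]=i\e\nabla E$ and
$[\frac12p^2,Z_\alpha]=-\frac{i\e}2\sum_\beta\{\partial_\beta Z_\alpha,p_\beta\}$
by reordering. For the second, \eqref{ccr} and \eqref{v} give
\[
[A_\alpha,Z_\beta]
=-i\langle\partial_\alpha v_\sigma,|k|^{-1}\partial_\beta v_\sigma\rangle
=-i\mu_{\alpha\beta}+\cO(\sigma).
\]
Hence, up to $\cO(\delta)$, we have
$[B,T]=-i\sum[A_\alpha,Z_\beta]p_\alpha p_\beta
=-\sum\mu_{\alpha\beta}p_\alpha p_\beta=2D$.
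\end{proof}

The next lemma removes all other terms of second order.

\begin{lemma}\label{lem:G}
There is a polynomial $G$ of size $\lambda$ with $[\Hf,G]=S-\frac12A^2+c$.
\end{lemma}

\begin{proof}
Normal ordering gives
\[
S-\tfrac12A^2+c=S-\tfrac14\sum_\alpha\big(a^*(g_\alpha)^2+a(g_\alpha)^2\big)
-\tfrac12\sum_\alpha a^*(g_\alpha)a(g_\alpha).
\]
We treat the three terms in turn. By \eqref{ccr}, $S=[\Hf,G_1]$, where
\[
G_1=i\sum_{\alpha,\beta}
\Phi\big(-i|k|^{-2}\partial_\alpha\partial_\beta v_\sigma\big)p_\alpha p_\beta
\]
has size $\lambda$ by \eqref{v}. The second term is $[\Hf,\frac14(Y^*-Y)]$, where
\[
Y=\sum_\alpha\iint dk\,dk'\,
\frac{g_\alpha(k)g_\alpha(k')}{|k|+|k'|}\,a^*(k)a^*(k').
\]
The kernel of $Y$ and its $x$-derivatives are bounded by $C|k|^{-1}|k'|^{-1}$ and
supported in $|k|,|k'|<\Lambda$. They are square integrable, so $Y$ and $Y^*$
have size $1$.

For the third term, let $g$ be supported in $|k|<\Lambda$, with
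$|g|\le m|k|^{-1/2}$. For $f\in L^2(\R^3)$ and $s>0$ put
\[
(F_gf)(s)=\langle g,e^{-is|k|}f\rangle
=\int_0^\Lambda dr\,e^{-isr}\,r^2\!\int_{S^2}d\kappa\,(\bar gf)(r\kappa).
\]
Plancherel's theorem in $r$ and the Cauchy--Schwarz inequality in $\kappa$ give
\[
\|F_gf\|_{L^2(0,\infty)}^2\le8\pi^2\Lambda m^2\|f\|^2 .
\]
This applies to $g_\alpha$ and to all its $x$-derivatives. Hence
$\gamma(x)=\sum_\alpha F_{g_\alpha}^*F_{g_\alpha}$ is bounded together with its
derivatives, and $\dG(\gamma)$ has size $1$. Since $F_g(|k|f)=i(F_gf)'$ and
$F_gf$ vanishes at infinity,
\[
\langle f_1,[|k|,F_g^*F_g]f_2\rangle
=-i\int_0^\infty\big(\overline{F_gf_1}\,F_gf_2\big)'\,ds
=i\langle f_1,g\rangle\langle g,f_2\rangle .
\]
So the third term is $[\Hf,\frac i2\dG(\gamma)]$. Take
$G=G_1+\frac14(Y^*-Y)+\frac i2\dG(\gamma)$.
\end{proof}

The corrector is the polynomial
\begin{equation}\label{J}
J=1+\e T+\e^2\big(\tfrac12T^2+G\big)=1+\e T+\cO(\delta^2).
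\end{equation}

\section{The intertwining relation}\label{sec:inter}

\begin{theorem}\label{thm:inter}
$KJ-Jh=\e^2R+\cO(\e\delta^2)$.
\end{theorem}

\begin{proof}
We compute modulo $\cO(\e\delta^2)=\cO(\e^3\lambda^2)$. By Lemma~\ref{lem:K} and
$\sigma\le\e^3$,
\[
KJ-Jh\equiv[h_0,J]+\e B+\e^2\big(BT+\tfrac12A^2-D-c\big).
\]
By \eqref{slow}, the commutator of $\hp$ with the last term of $J$ is negligible.
Using \eqref{T} and Lemmas~\ref{lem:T} and~\ref{lem:G} for the others, we find
\[
[h_0,J]\equiv-\e B+\e^2(R-S)-\tfrac12\e^2(BT+TB)
+\e^2\big(S-\tfrac12A^2+c\big).
\]
The sum is $\e^2R+\e^2(\frac12[B,T]-D)$, and the last bracket is $\cO(\delta)$
by Lemma~\ref{lem:T}.
\end{proof}

\section{The effective dynamics}\label{sec:dyn}

Write $\sU(t)=e^{-itK/\e}$, $\sU_0(t)=e^{-ith/\e}$ and $r=\delta(1+|t|)$. By
Lemma~\ref{lem:reg},
\[
I(t):=-i\e\int_0^t\sU_0(t-s)\,R\,\sU_0(s)\,ds=\cO(\delta|t|).
\]
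This operator changes the photon number by $\pm1$.

\begin{theorem}[First order approximation of the time evolution]\label{thm:evol}
\begin{align}
\sU(t)J&=J\,\sU_0(t)+I(t)+\cO_0\big(\delta^2(|t|+t^2)\big),\label{evol1}\\
\sU(t)&=\sU_0(t)+\e[T,\sU_0(t)]+I(t)+\cO_0(r^2).\label{evol2}
\end{align}
\end{theorem}

\begin{proof}
For $\Psi\in\cD$ the vector $J\sU_0(s)\Psi$ lies in $\cD$ and is differentiable
in $s$. Differentiating $\sU(t-s)J\sU_0(s)\Psi$ and using
Theorem~\ref{thm:inter}, we get
\begin{equation}\label{duh}
\sU(t)J=J\,\sU_0(t)-i\e\int_0^t\sU(t-s)\,R\,\sU_0(s)\,ds+\cO_0(\delta^2|t|).
\end{equation}
Since $J-1$ and $\e R$ are $\cO(\delta)$, this shows first that
\begin{equation}\label{evol0}
\sU(t)=\sU_0(t)+\cO_0(r).
\end{equation}
Inserting \eqref{evol0} into the integral in \eqref{duh} gives \eqref{evol1}. By
\eqref{J} and \eqref{evol0}, $\sU(t)(J-1)=\e\,\sU_0(t)T+\cO_0(r^2)$. Subtracting
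this from \eqref{evol1} gives \eqref{evol2}.
\end{proof}

We turn to the observables. By the Calder\'on--Vaillancourt theorem
\cite[Chapter~7]{DS}, $\Op(w)$ is bounded uniformly in $\e$ for
$w\in C_{\mathrm b}^\infty$. As $[p_\alpha,\Op(w)]=-i\e\,\Op(\partial_{x_\alpha}w)$,
it is also $\cO(1)$.

\begin{lemma}\label{lem:obs}
$V^*\Op(w)V=\Op(w)+\e\sum_\alpha\Op(\partial_{\xi_\alpha}w)A_\alpha+\cO_0(\e^2)$.
\end{lemma}

\begin{proof}
By density it suffices to consider Schwartz functions $\Psi$ of $x$ in $\cD_M$.
The left side applied to $\Psi$ is
\begin{equation}\label{amp}
(2\pi\e)^{-d}\iint dy\,d\xi\;e^{i\xi\cdot(x-y)/\e}\,q(x,y,\xi)\Psi(y)
\end{equation}
with amplitude $q=w(\frac{x+y}2,\xi)V(x)^*V(y)$. By \eqref{dV} and Taylor's
formula in $x$,
\[
V(x)^*V(y)=1-i(x-y)\cdot A(y)
+\sum_{\alpha,\beta}(x-y)_\alpha(x-y)_\beta\,\rho_{\alpha\beta}(x,y).
\]
Every derivative of $V(x)^*V(y)$ is this unitary times a polynomial in $A(x)$,
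$A(y)$ and their derivatives. Hence $\rho_{\alpha\beta}Q_{\le M}$ is uniformly
bounded with all derivatives. Integration by parts turns each factor
$(x-y)_\alpha$ into $i\e\partial_{\xi_\alpha}$ acting on $w$. This yields the two
stated terms, plus $\e^2$ times an integral \eqref{amp} whose amplitude $q$ is
bounded with all derivatives.

To bound that integral, fix $2n>d$. Insert $(1+\xi^2)^{-n}(1-\e^2\Delta_y)^n$ in
front of the exponential and integrate by parts in $y$. The result is a finite
sum of integral operators applied to $p^\nu\Psi$, $|\nu|\le2n$. Integrating by
parts in $\xi$, we see that their kernels are bounded in norm by
$C\e^{-d}(1+|x-y|/\e)^{-2n}$. Young's inequality gives the bound
$C\|\Psi\|_{2n}$.
\end{proof}

\begin{theorem}\label{thm:main}
Estimate \eqref{main} holds for $\od=\tr_\cF(V^*\omega V)$ if $U$ satisfies
\textup{(D1)}. If $U$ also satisfies \textup{(D2)}, it holds for
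$\od=\tr_\cF(U\omega U^*)$ too.
\end{theorem}

\begin{proof}
We may assume that $w$ is real, and that $r\le1$, since otherwise \eqref{main}
is trivial. Say that a uniformly bounded operator $X$ has \emph{leading term}
$X_0$ if
\[
X=X_0+X_1+\cO_0(r^2),
\]
where $X_0=\cO(1)$ conserves the photon number and $X_1=\cO(r)$ changes it by
$\pm1$. Leading terms multiply, because
\begin{align*}
XX'&=X(X_0'+X_1')+\cO_0(r^2)\\
&=X_0X_0'+(X_1X_0'+X_0X_1')+\cO_0(r^2).
\end{align*}
By \eqref{evol2} and Lemma~\ref{lem:obs}, $\sU(\pm t)$ and $V^*OV$ have the
leading terms $\sU_0(\pm t)$ and $O$. Moreover
$\sU_0(-t)\,O\,\sU_0(t)=e^{it\He/\e}Oe^{-it\He/\e}$. So the bounded self-adjoint
operator
\[
\Delta=\sU(-t)\,V^*OV\,\sU(t)-e^{it\He/\e}Oe^{-it\He/\e}
\]
has leading term $0$. This means in particular that
\begin{equation}\label{Delta}
\Delta=\cO_0(r),\qquad Q_M\Delta Q_M=\cO_0(r^2).
\end{equation}

Let $\Xi$ be a unit vector. By (D1),
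\[
V^*\Pi\Xi=\Psi+\eta,\qquad\Psi=Q_MV^*\chi(H)\Xi,\qquad\|\eta\|\le C\delta .
\]
By \eqref{reg}, $\Psi$ is regular with $\|\Psi\|_n\le C_n$. Hence \eqref{Delta}
gives
\begin{equation}\label{quad}
|\langle\Psi+\eta,\Delta(\Psi+\eta)\rangle|
\le|\langle\Psi,\Delta\Psi\rangle|+2\|\eta\|\|\Delta\Psi\|
+\|\Delta\|\|\eta\|^2\le Cr^2 .
\end{equation}
Thus the self-adjoint operator $\Pi^*V\Delta V^*\Pi$ has norm at most $Cr^2$. Its
trace against $\omega_0$ is the difference in \eqref{main}, with the first choice
of $\od$.

For the second choice, note that $U\Pi\Xi$ has exactly $M$ photons, and that
\[
\|Q_MV^*\Pi\Xi-U\Pi\Xi\|\le C\delta^2,\qquad
\|(1-Q_M)V^*\Pi\Xi\|\le C\delta
\]
by (D2) and (D1). A bounded operator $O'$ on $L^2(\R^d)$ does not mix photon
numbers. So its expectations in $V^*\Pi\Xi$ and in $U\Pi\Xi$ differ by at most
$C\delta^2\|O'\|$. The two versions of $\od$ therefore differ by at most
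$C\delta^2\|\omega_0\|_1$ in trace norm.
\end{proof}

This completes the proof of the main theorem. For the comparison with \cite{TT}
we check that their operator is admissible, and then justify the last claim of
Remark~\ref{rem:corr}.

Let $H^\sigma$ be $H$ with $v_\sigma$ in place of $v$. Fix a photon number
$\bar M$ and a real $\chi_0\in C_0^\infty(\R)$, and put
\[
\zeta=\chi_0(V^*H^\sigma V),\qquad W=Q_{\le\bar M}ZQ_{\le\bar M}\cdot p,\qquad
X=i\zeta W+i(1-\zeta)W\zeta .
\]
The operator of \cite{TT} is $U=uV^*$, where $u$ is the unitary factor in the
polar decomposition of $1+\e X$.

\begin{proposition}\label{prop:TT}
This $U$ is a dressing operator.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:reg} holds for $H^\sigma$ with the same proof. It gives
$\|W\zeta\|+\|W^*\zeta\|\le C\lambda$, so $\|X\|\le C\lambda$. Hence
$u=1+\frac\e2(X-X^*)$ up to an error of norm $C\delta^2$, and (D1) follows.

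For (D2) it suffices to show $\|Q_MXQ_M\|\le C\delta$. The formulas in the proof
of Lemma~\ref{lem:K}, with \eqref{field} and the analogous standard bound on
$A^2(\Hf+1)^{-1}$, give $\|(V^*H^\sigma V-h_0)(h_0+i)^{-1}\|\le C\e$. For a
self-adjoint $L$, the Helffer--Sj\"ostrand formula \cite[Chapter~8]{DS} writes
$\chi_0(L)$ as an integral of $(L-z)^{-1}$ against a compactly supported density
that vanishes to infinite order on $\R$. The resolvent identity then gives
$\|(h_0+i)(\zeta-\chi_0(h_0))\|\le C\e$. So replacing $\zeta$ by $\chi_0(h_0)$
changes $X$ by at most $C\delta$ in norm. After this replacement $X$ changes the
photon number by $\pm1$, and its diagonal block vanishes.
\end{proof}

\begin{remark}\label{rem:mass}
Let $|t|\le t_1$, and let $H'=\hp+\e^2D'$ be the effective Hamiltonian with
either value of the mass. By Egorov's theorem \cite{BR}, for $|s|\le t_1$ the
operator $O_s=e^{is\hp/\e}Oe^{-is\hp/\e}$ equals $\Op(w_s)$ up to an error of norm
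$C\e^2$, with $w_s$ bounded in $C_{\mathrm b}^\infty$. Since
$[D',\Op(w_s)]=\cO(\e)$, the expectation of $[D',O_s]$ in regular vectors is of
order $\e$. Put $\Delta'=e^{itH'/\e}Oe^{-itH'/\e}-O_t$. Differentiating
$e^{i(t-s)H'/\e}O_se^{-i(t-s)H'/\e}$ in $s$ shows that $\Delta'$ has expectation
of order $\e^2$ in regular vectors. Duhamel's formula gives $\Delta'=\cO(\e)$.
Now \eqref{quad} applies to $\Delta'$. So \eqref{main} holds for both masses,
with $C$ depending on $t_1$.
\end{remark}

\section{Almost invariant subspaces and radiation}\label{sec:rad}

The other two results of \cite{TT} concern transitions between the ranges of the
$P_M$, and depend on the first order term of $U$. We derive them for a simpler
choice of $U$. Fix $\bar M\ge1$, on which constants may now depend, and let
\[
T'=Q_{\le\bar M}TQ_{\le\bar M},\qquad u=e^{\e T'},\qquad U=u^*V^* .
\]

To justify this we use the commutator theorem \cite{FL}. Let $L\ge1$ be
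self-adjoint, and let $L'$ be symmetric on the domain of $L$ with
$\pm i[L',L]\le bL$ as forms. Then $L'$ is essentially self-adjoint and
$\|L^{1/2}e^{isL'}\Psi\|\le e^{b|s|/2}\|L^{1/2}\Psi\|$. This applies to $L'=iT'$
and $L=(1+p^2)^n$, since their commutator has order $2n$ and uniformly bounded
coefficients. Hence $e^{s\e T'}=\cO(1)$ for $|s|\le1$, and
\begin{equation}\label{u}
u=1+\e T'+\cO(\delta^2).
\end{equation}
Also, $u$ commutes with $Q_{\le m}$ for $m\ge\bar M$. Together with \eqref{reg},
this shows that $U$ satisfies (D1) and (D2).

\begin{proposition}[Adiabatic invariance]
For $M<\bar M$,
\[
\big\|[e^{-itH/\e},P_M]\,\chi(H)\big\|\le C\delta|t| .
\]
\end{proposition}

\begin{proof}
Let $K'=UHU^*=u^*Ku$ and $B'=Q_{\le\bar M}BQ_{\le\bar M}$. By Lemma~\ref{lem:K},
\eqref{slow} and \eqref{T}, we have $[K,T']=-B'+\cO(\delta)$. Therefore
\[
K'=K+\e\int_0^1e^{-s\e T'}[K,T']e^{s\e T'}ds=h_0+\e(B-B')+\cO(\e\delta).
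\]
For $M<\bar M$ the first two terms commute with $Q_M$, so
$[K',Q_M]=\cO(\e\delta)$.

The symmetric operator $K'$ maps $\cD_M$ into $\cD_{\bar M+2}$. Hence
$[K',Q_M]\chi(K')$ does not change if we insert $Q_{\le\bar M+2}$ before
$\chi(K')$. By \eqref{reg},
\[
Q_{\le\bar M+2}\,\chi(K')=u^*Q_{\le\bar M+2}V^*\chi(H)U^*
\]
maps unit vectors to regular vectors with uniformly bounded norms
$\|\cdot\|_n$. Thus $\|[K',Q_M]\chi(K')\|\le C\e\delta$, and Duhamel's formula
finishes the proof.
\end{proof}

\begin{corollary}[Radiation]
Let $\|\Xi\|=1$ and $\psi\otimes\Omega=Q_0V^*\chi(H)\Xi$. Up to an error of norm
$Cr^2$, the vector $(1-P_0)e^{-itH/\e}P_0\chi(H)\Xi$ is obtained by applying
$Ve^{-ith_0/\e}$ to the one-photon wave function
\[
\frac{\e}{\sqrt2}\sum_{j}\frac{e_j\hat\varphi(k)\mathbf 1_{|k|>\sigma}}{|k|^{3/2}}
\int_0^tds\;e^{is|k|/\e}\,e^{is\hp/\e}\,e^{ik\cdot x_j}\,
(\kappa\cdot\nabla_{x_j}E)\,e^{-is\hp/\e}\psi .
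\]
\end{corollary}

\begin{proof}
By \eqref{reg} and \eqref{u}, the vector $\Psi=Q_0U\chi(H)\Xi$ is regular, and
$\|\Psi-\psi\otimes\Omega\|_n\le C_n\delta$. On $\cD_0$ we have
$u=J+\cO(\delta^2)$. So \eqref{evol1} gives, up to an error $Cr^2$,
\[
e^{-itH/\e}P_0\chi(H)\Xi=V\sU(t)u\Psi\approx Vu\,\sU_0(t)\Psi+VI(t)\Psi .
\]
The first term lies in the range of $P_0$. The vector $I(t)\Psi$ has one photon,
so $\|P_0VI(t)\Psi\|\le Cr^2$ by \eqref{u}. At the cost of another error $Cr^2$
we replace $\Psi$ by $\psi\otimes\Omega$, and $h$ by $h_0$ in $I(t)$. The latter
is allowed because $\sU_0(s)-e^{-ish_0/\e}=\cO(\e|s|)$. Writing out $R$ on the
vacuum gives the formula.
\end{proof}

The dipole formula of \cite{TT} results from this expression when
$e^{ik\cdot x_j}$ is replaced by $1$ and the evolved force by its classical
symbol. These two steps involve only $\hp$, and we do not repeat them.

\end{document}
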